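\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\begin{center}
{\bf Self-consistent quantum backreaction in topological wormholes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}
{\bf Abstract}
\end{center}

We solve the semiclassical Einstein equations self-consistently in the throat of the topological wormhole $M_2\times S^2$, supported by an anisotropic fluid and coupled to a minimally coupled scalar of mass $m$. This problem was left open by Mehulic and Prokopec, who worked to first order in $\hbar$ and with heavy fields. Expanding neither in $\hbar$ nor in $1/m$, we classify all weakly curved homogeneous solutions. There is exactly one for each radius, and we determine for every mass and every curvature-squared coupling whether it is $dS_2\times S^2$, $M_2\times S^2$ or $AdS_2\times S^2$. The fluid has a conserved tension. When this keeps its classical value, at most two radii survive out of the classical continuum. For the coupling at which first-order theory gives an expanding $dS_2$ throat, exactly one survives: its radius is close to $0.1/m$ and its geometry is $AdS_2\times S^2$. Anti-de Sitter throats are traversable at any length, and de Sitter throats only below the proper length $\pi/H$. For a finite anti-de Sitter or flat throat, we prove that the effect of the mouths decays exponentially, and that mouths opening onto flat space violate the null energy condition at every point of the throat.

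\section{Introduction}

The geometry of a traversable wormhole~\cite{MT} is sensitive to small changes in the matter that supports it, and vacuum polarization always supplies such a change. Its effect is governed by the semiclassical Einstein equations~\cite{BD}. A solution is self-consistent when the metric sourced by the quantum field is the metric on which that field propagates.

Mehulic and Prokopec~\cite{MP} recently studied a wormhole with a long throat $M_2\times S^2$ of radius $a$, supported by an anisotropic fluid. They computed the energy-momentum tensor of a scalar with $ma\gg1$ on the classical throat and solved for the metric to first order in $\hbar$. Depending on a finite counterterm, the throat became $dS_2\times S^2$ or $AdS_2\times S^2$, which they interpreted as destabilization or stabilization. They concluded that traversability is preserved, conjectured an equation for the self-consistent radius, and asked whether their conclusions hold for self-consistent solutions.

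Self-consistent product geometries have been studied with other sources. Kofman and Sahni~\cite{KS} treated conformal fields. Solodukhin~\cite{Sol} used heat kernels to reduce the equations for a massless scalar and a Maxwell field to algebraic ones, which he analyzed with an approximation to the nonlocal part of the effective action. Massive fields were treated by the large-mass expansion in Refs.~\cite{MZ,MTr}. Popov~\cite{Popov} obtained the exact energy-momentum tensor on $M_2\times S^2$ and used its massless and large-mass limits to construct charged flat throats; see also Ref.~\cite{Butcher}. Complete wormholes have been studied with approximate energy-momentum tensors~\cite{HPS}, through their total vacuum energy~\cite{Khus}, and numerically on fixed backgrounds~\cite{JJ}.

In this work we answer the question of Ref.~\cite{MP} in the setting in which it was posed, that of a long homogeneous throat. The reduction to algebraic equations follows Refs.~\cite{KS,Sol}. What is new is their complete solution at weak curvature, for arbitrary mass and with the unapproximated source. It rests on a sign property of the heat kernel of $S^2$, which fixes the number and type of solutions to all orders in $\hbar$.

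The answer is partly negative. Every radius admits a self-consistent throat, but only if the conserved tension of the fluid is adjusted. With the tension left unchanged and the counterterms preferred in Ref.~\cite{MP}, no de Sitter throat exists, and a single anti-de Sitter throat remains. As in Casimir compactifications~\cite{CW,ADNV}, vacuum energy fixes a radius that is classically free. We also find the sharp condition for traversability. Finally, we bound the quantum effect of the mouths, which Ref.~\cite{MP} omits, and determine the sign of its null energy.

\section{Classical wormhole}

We set $c=1$ and measure $m$ in inverse length. Consider the metrics
\begin{equation}
\dd s^2=\gamma_{ij}\dd x^i\dd x^j+r^2(x)\,\dd\Omega_2^2\,,\qquad x^i=(t,z)\,,
\end{equation}
and let $K$ be the Gaussian curvature of $\gamma_{ij}$. Their Einstein tensor is
\begin{equation}
G_{ij}=-\frac2r\nabla_i\nabla_jr+\gamma_{ij}\Big[\frac2r\Box r+\frac{(\nabla r)^2-1}{r^2}\Big]\,,\qquad
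G_\vartheta^{\;\vartheta}=\frac{\Box r}{r}-K\,.
\label{einstein}
\end{equation}
The fluid of Ref.~\cite{MP} has $T_i^{\;j}=-\rho\,\delta_i^{\;j}$ and no angular pressure. Its conservation law is $\partial_i(r^2\rho)=0$, so that
\begin{equation}
\rho=\frac{\sigma}{r^2}\,,\qquad \sigma={\rm const.}
\end{equation}
It is a cloud of radial strings~\cite{Letelier}, with tension $\sigma$ per unit solid angle. For constant $r=a$ the classical equations give
\begin{equation}
K=0\,,\qquad \sigma=\sigma_c\equiv\frac1{8\pi G}\,,
\end{equation}
and leave $a$ arbitrary, as in hedgehog compactification~\cite{GR}. All classical throats thus have the same tension. The wormhole of Ref.~\cite{MP} is a segment of such a throat, joined by thin shells to two flat spaces.

In Ref.~\cite{MP} the density $\rho$ is held fixed while the radius receives a quantum correction. This changes $\sigma$ at order $\hbar$, so the corrected throat contains a different amount of string. We consider both possibilities: adjusting $\sigma$, and keeping $\sigma=\sigma_c$.

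\section{Quantum backreaction}

Self-consistency requires the energy-momentum tensor on $\Sigma_K\times S^2$, where $\Sigma_K$ is $dS_2$ for $K=H^2$, $M_2$ for $K=0$, and $AdS_2$ for $K=-\chi^2$. The field obeys $(\Box-m^2)\phi=0$ with $m>0$. We take the invariant vacuum defined by the Euclidean Green function. For $K>0$ this is the Bunch--Davies state, and for $K\le0$ it is the ground state.

\subsection{Renormalized theory}

On a sphere, plane or hyperbolic plane of curvature $K$, the coincident heat kernel at proper time $s$ is $k(sK)/(4\pi s)$. Here $k(0)=1$ and, for $u>0$~\cite{Camporesi},
\begin{align}
k(u)&=u\sum_{\ell=0}^\infty(2\ell+1)\,{\rm e}^{-\ell(\ell+1)u}\,,\label{kplus}\\
k(-u)&=\frac{2{\rm e}^{-u/4}}{\sqrt\pi}\int_0^\infty\dd w\,{\rm e}^{-w^2}\frac{w\sqrt u}{\sinh(w\sqrt u)}\,.\label{kminus}
\end{align}
We also define $j(u)=k(u)-uk'(u)$. In the Appendix we show that $k$ is smooth on the real line and that $k'$, $k''$ and $j$ are bounded. Its Taylor expansion is
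\begin{equation}
k(u)=1+\frac u3+\frac{u^2}{15}+\frac{4u^3}{315}+\frac{u^4}{315}+\dots
\label{taylor}
\end{equation}

Let $h_1=k(sK)/(4\pi s)$ and $h_2=k(s/a^2)/(4\pi s)$. The coincident Euclidean propagator is $\hbar\int\dd s\,{\rm e}^{-m^2s}h_1h_2$. We use Pauli--Villars regularization~\cite{BDun}, replacing ${\rm e}^{-m^2s}$ by $f(s)={\rm e}^{-m^2s}(1-{\rm e}^{-M^2s})^3$.

By symmetry and the heat equation, $\nabla_i\nabla'_j$ acting on the first kernel gives $-\frac12\gamma_{ij}\partial_sh_1$ at coincidence, and likewise on the sphere. The expectation value of the Lagrangian, summed over regulators, is therefore proportional to $\int\dd s\,\partial_s(fh_1h_2)=0$. What remains is
\begin{align}
\langle T_t^{\;t}\rangle=\langle T_z^{\;z}\rangle&=\frac{\hbar}{32\pi^2}\int_0^\infty\frac{\dd s}{s^3}\,f(s)\,j(sK)\,k(s/a^2)\,,\\
\langle T_\vartheta^{\;\vartheta}\rangle=\langle T_\varphi^{\;\varphi}\rangle&=\frac{\hbar}{32\pi^2}\int_0^\infty\frac{\dd s}{s^3}\,f(s)\,k(sK)\,j(s/a^2)\,.
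\end{align}
Through order $s^2$, the products of $j$ and $k$ form the tensor $\delta_\mu^{\;\nu}-\frac s3G_\mu^{\;\nu}+\frac{s^2}{60}\mathcal{H}_\mu^{\;\nu}$, where
\begin{equation}
\mathcal{H}_\mu^{\;\nu}=\delta_\mu^{\;\nu}R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}-4R_{\mu\alpha\beta\gamma}R^{\nu\alpha\beta\gamma}
=4\Big(\frac1{a^4}-K^2\Big){\rm diag}(1,1,-1,-1)
\label{H}
\end{equation}
is the variation of the Riemann-squared action on these backgrounds. The three terms are absorbed by counterterms whose coefficients do not depend on the geometry. We can then let $M\to\infty$ by dominated convergence.

As in Ref.~\cite{MP}, the renormalized cosmological constant vanishes and $G$ is the measured Newton constant. One finite coupling remains, which we write as the term $-\frac{\hbar\alpha}{128\pi^2}\int\sqrt{-g}\,R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}$ in the action. The other curvature-squared terms give multiples of Eq.~(\ref{H}) here. The choice preferred in Ref.~\cite{MP}, in which a heavy field leaves no angular pressure of order $a^{-4}$, is $\alpha=0$.\footnote{In Ref.~\cite{MP} the angular components of $\mathcal{H}_\mu^{\;\nu}$ at $K=0$ are evaluated as $+2/a^4$ instead of $-4/a^4$. With Eq.~(\ref{H}), a single choice of coupling removes the logarithm from the energy density as well as from the pressure.}

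\subsection{One-loop energy-momentum tensor}

Introduce
\begin{equation}
q=Ka^2\,,\qquad y=m^2a^2\,,\qquad
\langle T_\mu^{\;\nu}\rangle_{\rm ren}=\frac{\hbar}{32\pi^2a^4}\,{\rm diag}(-\cR,-\cR,\cP,\cP)\,.
\end{equation}
With $x=s/a^2$, the renormalized energy density and angular pressure are
\begin{align}
\cR&=\alpha(1-q^2)-\int_0^\infty\frac{\dd x}{x^3}{\rm e}^{-yx}\Big[j(qx)k(x)-1-\frac x3-\frac{1-q^2}{15}x^2\Big]\,,\label{R}\\
\cP&=\alpha(1-q^2)+\int_0^\infty\frac{\dd x}{x^3}{\rm e}^{-yx}\Big[k(qx)j(x)-1-\frac{qx}3+\frac{1-q^2}{15}x^2\Big]\,.\label{P}
\end{align}
These expressions are exact for all $q$ and all $y>0$. Two checks are available at $\alpha=0$ and large $y$. For $q=0$ the angular pressure is $-\hbar/(1260\pi^2m^2a^6)$, as in Ref.~\cite{MP}. For $q=-1$ it is $-\hbar/(2016\pi^2m^2a^6)-11\hbar/(151200\pi^2m^4a^8)+\dots$, as in Ref.~\cite{MTr}.

Both functions derive from the one-loop Lagrangian
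\begin{align}
\cL(q,y)&=\alpha(1+q^2)-\int_0^\infty\frac{\dd x}{x^3}\,{\rm e}^{-yx}\,b(q,x)\,,\\
b(q,x)&=k(qx)k(x)-1-\frac{1+q}{3}x-\Big(\frac1{15}+\frac q9+\frac{q^2}{15}\Big)x^2\,.\nonumber
\end{align}
Differentiation, and one integration by parts in the second relation, give
\begin{equation}
\cR=\cL-q\,\partial_q\cL\,,\qquad \cP=\cR-y\,\partial_y\cL\,.
\label{legendre}
\end{equation}

For $|q|\le1$ and $n\le2$ we have $|\partial_q^nb|\le Cx^3$, where $C$ denotes a numerical constant. For $x\le1$ this is Taylor's theorem. For $x\ge1$ it follows from the boundedness of $k'$ and $k''$. Hence
\begin{equation}
\big|\partial_q^{\,n}(y\partial_y)^{n'}\cL\big|\le C\Big(|\alpha|+\frac1y\Big)\,,\qquad |q|\le1\,,\quad n,n'\le2\,.
\label{bound}
\end{equation}
By the same reasoning, the bracket in Eq.~(\ref{P}) is bounded by $C|qx|^3$ when $|q|\ge1$. Thus
\begin{equation}
|\cP|\le Cq^2\Big(|\alpha|+\frac{|q|}y\Big)\,,\qquad |q|\ge1\,.
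\label{bound2}
\end{equation}

\subsection{Signs of the energy density and pressure}
\label{signs}

Write $\cR(0,y)=\alpha+R(y)$ and $\cP(0,y)=\alpha+P(y)$, and define
\begin{equation}
h(x)=k(x)-1-\frac x3-\frac{x^2}{15}\,,\qquad I_n(y)=\int_0^\infty\frac{\dd x}{x^n}\,{\rm e}^{-yx}h(x)\,.
\end{equation}
Equations~(\ref{R}) and~(\ref{legendre}) give
\begin{equation}
R=-I_3\,,\qquad R'=I_2\,,\qquad P=R-yR'\,,\qquad P'=yI_1\,.
\label{RP}
\end{equation}
In the Appendix we prove that $h$ changes sign exactly once: it is positive for $0<x<x_0$ and negative for $x>x_0$. We now use the rule of signs for Laplace transforms~\cite{PS}. For $n=1,2,3$,
\begin{equation}
\frac{\dd}{\dd y}\big[{\rm e}^{yx_0}I_n\big]=\int_0^\infty\frac{\dd x}{x^n}\,(x_0-x)\,h(x)\,{\rm e}^{y(x_0-x)}>0\,.
\end{equation}
Since $h\sim-x^2/15$ at large $x$, $I_n\to-\infty$ as $y\to0$. Since $h\sim4x^3/315$ at small $x$, $I_n>0$ at large $y$. Each $I_n$ therefore has exactly one zero, which is simple. The same asymptotics give
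\begin{equation}
R,\,P\simeq\frac1{15}\ln\frac1y\quad(y\to0)\,,\qquad R\simeq-\frac4{315y}\,,\quad P\simeq-\frac8{315y}\quad(y\to\infty)\,.
\end{equation}
We conclude that {\it each of $R$ and $P$ decreases strictly from $+\infty$ to a negative minimum, and then increases strictly to zero.} In particular light fields do backreact, contrary to the remark on $ma\le1/2$ in the Appendix of Ref.~\cite{MP}.

We set
\begin{equation}
\alpha_*=-\min R\approx0.059\,,\qquad \alpha_c=-\min P\approx0.069\,.
\end{equation}
The decimal values of these constants, and of the radii quoted below, are hand evaluations of the series~(\ref{series}). No proof depends on them.

\section{Solving semiclassical Einstein's equations}

By a {\it self-consistent throat} we mean a spacetime $\Sigma_K\times S^2$ that solves the semiclassical equations with the fluid and with its own invariant vacuum as sources. Define
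\begin{equation}
\beta=\frac{\hbar Gm^2}{4\pi}\,,\qquad \varepsilon=\frac{\hbar G}{4\pi a^2}=\frac\beta y\,,\qquad \eta=\varepsilon\Big(|\alpha|+\frac1y\Big)\,.
\end{equation}
By Eq.~(\ref{einstein}), the full set of equations is
\begin{align}
q&=-\varepsilon\,\cP(q,y)\,,\label{sc1}\\
\cD\equiv1-8\pi G\sigma&=\varepsilon\,\cR(q,y)\,.\label{sc2}
\end{align}
To exclude the Planckian regime, we call a throat {\it weakly curved} if
\begin{equation}
\frac{\hbar G\,\mathcal{K}}{4\pi}\Big(|\alpha|+\frac{\mathcal{K}}{m^2}\Big)\le\eta_0\,,\qquad \mathcal{K}=\max\{|K|,a^{-2}\}\,.
\label{weak}
\end{equation}
Here $\eta_0$ is a numerical constant, chosen so small that every $\cO(\eta)$ term below has modulus at most $1/2$. For $|q|\le1$ the condition reads $\eta\le\eta_0$, and we write it as $a\ge a_{\min}$, or $y\ge y_{\min}$. At fixed $\alpha$, $y_{\min}\to0$ as $\beta\to0$.

\bigskip\noindent
{\bf Throats of given radius.}
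A weakly curved solution cannot have $|q|\ge1$, because Eqs.~(\ref{bound2}), (\ref{sc1}) and~(\ref{weak}) would give $|q|\le C\eta_0|q|<|q|$. For $|q|\le1$, Eq.~(\ref{bound}) shows that $\varepsilon\cP$ and $\varepsilon\partial_q\cP$ are $\cO(\eta)$. The map $q\mapsto-\varepsilon\cP(q,y)$ is thus a contraction of $[-1,1]$ into itself, and has exactly one fixed point $q(y)$. The first iterate, starting from $q=0$, is the first-order result. By the mean value theorem,
\begin{equation}
q(y)=-\frac{\varepsilon\,[\alpha+P(y)]}{1+\varepsilon\,\partial_q\cP(\tilde q,y)}
\label{q}
\end{equation}
for some $\tilde q\in[-1,1]$, and the denominator is positive. Equation~(\ref{sc2}) then determines $\sigma(a)$. Together with Section~\ref{signs}, this proves the following.

\begin{quote}
{\bf Result 1.} {\it For all $m>0$, all $\alpha$ and each $a\ge a_{\min}$, there is exactly one weakly curved self-consistent throat of radius $a$. Its curvature is
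\[
K=-\frac{\hbar G}{4\pi a^4}\big[\alpha+P(m^2a^2)\big]\big[1+\cO(\eta)\big]\,,
\]
and has exactly the sign of $-(\alpha+P)$. For $\alpha\le0$, let $a_0$ be the unique radius at which $P=-\alpha$. The throat is anti-de Sitter for $a<a_0$, flat for $a=a_0$, and de Sitter for $a>a_0$. For $0<\alpha<\alpha_c$ it is de Sitter between the two radii at which $P=-\alpha$, and anti-de Sitter outside them. For $\alpha>\alpha_c$ it is always anti-de Sitter.}
\end{quote}

For $\alpha=0$ the transition is at $ma_0\approx0.15$. The sign of the curvature thus depends on the radius as well as on the counterterm, and the transition radii receive no corrections in $\hbar$.

Ref.~\cite{MP} conjectures that the self-consistent radius follows from evaluating the energy density of $M_2\times S^2$ at the corrected radius. This amounts to setting $q=0$ in Eq.~(\ref{sc2}). From Eq.~(\ref{legendre}),
\begin{equation}
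\cR(q,y)=\alpha+R(y)+q^2\Big[\frac1{15}\int_0^\infty\frac{\dd x}x{\rm e}^{-yx}\big(k(x)-1\big)-\alpha\Big]+o(q^2)\,,
\label{Rq}
\end{equation}
with $q=\cO(\hbar)$. The prescription is therefore correct through order $\hbar^2$. Since $k(x)>1$, it fails at order $\hbar^3$ whenever $\alpha\le0$ and $a\ne a_0$.

\bigskip\noindent
{\bf Throats of given tension.}
Differentiating Eq.~(\ref{sc1}) along the family of solutions gives
\begin{equation}
y\,q'(y)=\frac{\varepsilon(\cP-y\partial_y\cP)}{1+\varepsilon\partial_q\cP}=\cO(\eta)\,.
\end{equation}
From Eq.~(\ref{legendre}) we have $y\partial_y\cR-\cR=-\cP-qy\,\partial_y\partial_q\cL$ and $\partial_q\cR=-q\,\partial_q^2\cL$. We insert these into the derivative of Eq.~(\ref{sc2}) and use $-\varepsilon\cP=q$. Every term is then proportional to $q$:
\begin{equation}
y\,\cD'(y)=q\Big[1-\varepsilon\,y\partial_y\partial_q\cL-\varepsilon\,yq'\,\partial_q^2\cL\Big]=q\,\big[1+\cO(\eta)\big]\,.
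\label{turning}
\end{equation}
The tension therefore increases with the radius along anti-de Sitter throats and decreases along de Sitter throats. It is stationary exactly at flat ones. Equation~(\ref{turning}) also shows that $\rho=\sigma/a^2$ decreases strictly with $a$, so the solution at fixed $\rho$ sought in Ref.~\cite{MP} is unique.

To count the solutions at fixed $\sigma$, we compare $\cD$ with the function
\begin{equation}
U(y)=\beta\,\frac{\alpha+R(y)}y\,,\qquad y^2U'=-\beta\,(\alpha+P)\,.
\end{equation}
By Eqs.~(\ref{q}) and~(\ref{turning}), $\cD$ and $U$ increase and decrease on the same intervals. They are equal at their stationary points, because $q=0$ there, and both tend to zero as $y\to\infty$.

It remains to compare them at the lower end. Fix $\alpha$, and choose $y'$ in the first decreasing interval of $U$ with $U(y')>0$. For small $\beta$ we have $y_{\min}<y'$, and Eq.~(\ref{Rq}) gives $\cD(y')>0$. Hence $\cD>0$ on $[y_{\min},y']$. It follows that $\cD$ and $U$ have the same number of zeros in each interval of monotonicity.

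The zeros of $U$ solve $R=-\alpha$, and are counted in Section~\ref{signs}. At such a zero $\alpha+P=-yR'$. The zero thus lies in an anti-de Sitter interval if $R'<0$, and in a de Sitter interval if $R'>0$. By Eq.~(\ref{Rq}), a simple zero of $U$ differs from the corresponding zero of $\cD$ by $\cO(\beta^2)$. We have proved:

\begin{quote}
{\bf Result 2.} {\it Fix $\alpha$, and let $\hbar Gm^2$ be sufficiently small. The weakly curved self-consistent throats with the classical tension $\sigma=\sigma_c$ are as follows.
\begin{itemize}
\item For $\alpha\le0$ there is exactly one, and it is $AdS_2\times S^2$.
\item For $0<\alpha<\alpha_*$ there are exactly two. The narrower is $AdS_2\times S^2$ and the wider is $dS_2\times S^2$.
\item For $\alpha=\alpha_*$ there is exactly one, and it is $M_2\times S^2$.
\item For $\alpha>\alpha_*$ there is none.
\end{itemize}
Their radii obey $R(m^2a^2)=-\alpha$ up to corrections of order $(\hbar Gm^2)^2$.}
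\end{quote}

For $\alpha=0$ the radius and curvature scale of the unique throat are
\begin{equation}
a_*\approx\frac{0.099}m\,,\qquad \frac1\chi\approx\frac{16\,a_*^2}{\sqrt{\hbar G}}\,.
\label{astar}
\end{equation}
This throat lies outside the range of any large-mass expansion.

The same argument covers other tensions. For $\alpha\le0$, the function $\sigma(a)$ rises to its maximum
\begin{equation}
\sigma_{\max}=\sigma_c\big[1-\beta R'(m^2a_0^2)\big]>\sigma_c
\end{equation}
at $a=a_0$, and then falls towards $\sigma_c$. For $\sigma_c<\sigma<\sigma_{\max}$ there are exactly two throats, one of each type, and for $\sigma>\sigma_{\max}$ there is none. The de Sitter throats of Ref.~\cite{MP} thus require an excess of string, and each has a narrower anti-de Sitter partner with the same tension.

\bigskip\noindent
{\bf Time-dependent radius.}
A first-order calculation shows what happens at other radii when $\sigma=\sigma_c$. Put $r=a+\delta r$, and let $\rho_q=\hbar(\alpha+R)/(32\pi^2a^4)$. The fluid cancels the term $-\gamma_{ij}/r^2$ in Eq.~(\ref{einstein}) identically. At order $\hbar$ we are left with $\partial_i\partial_j\delta r=-4\pi Ga\rho_q\,\gamma_{ij}$, so that
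\begin{equation}
\delta r=2\pi Ga\,\rho_q\,(t^2-z^2)+c_0+c_1t+c_2z\,.
\end{equation}
The radius cannot remain constant unless $\rho_q=0$. For $\alpha\le0$, $\rho_q$ is positive below the radius of Result~2 and negative above it, so the acceleration always points towards that radius. At this order, the identification of anti-de Sitter curvature with stabilization corresponds to an actual restoring force.

\bigskip\noindent
{\bf Traversing the wormhole.}
A static segment of proper length $d$ has the metric
\begin{equation}
\dd s^2=-N^2(z)\,\dd t^2+\dd z^2+a^2\dd\Omega_2^2\,,\qquad |z|\le d/2\,,
\label{static}
\end{equation}
with $N=\cosh(\chi z)$ for $K\le0$ and $N=\cos(Hz)$ for $K>0$. On the clocks at the mouths, light crosses it in the time $N(d/2)\int\dd z/N$, which equals
\begin{equation}
\frac2\chi\cosh\frac{\chi d}2\,\arctan\Big(\!\sinh\frac{\chi d}2\Big)
\qquad{\rm or}\qquad
\frac2H\cos\frac{Hd}2\;{\rm artanh}\Big(\!\sin\frac{Hd}2\Big)\,.
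\end{equation}
The first expression is finite for every $d$. The second applies for $d<\pi/H$.

For a longer de Sitter throat we use the coordinates
\begin{equation}
\gamma_{ij}\dd x^i\dd x^j=\frac{-\dd T^2+\dd\theta^2}{H^2\cos^2T}\,,\qquad |T|<\frac\pi2\,,
\end{equation}
with $\theta=Hz$ on the time-symmetric slice $T=0$. The past light cone of any later point on the central worldline $\theta=0$ meets this slice within $|\theta|<\pi/2$. If $d\ge\pi/H$, the entire future of that worldline lies in the domain of dependence of the throat. Nothing that is outside the throat at $T=0$ can then reach its center, however the mouths move.

\begin{quote}
{\bf Result 3.} {\it Self-consistent throats with $K\le0$ are traversable at every length. A throat with $K=H^2$, of proper length $d$ at the moment of time symmetry, can be traversed from that moment on if $d<\pi/H$ and the mouths are static. It cannot be traversed if $d\ge\pi/H$.}
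\end{quote}

The coordinate length $L_0$ of the static solution in Ref.~\cite{MP} corresponds to $d=(2/H)\arctan(HL_0/2)$. That family covers exactly the range $d<\pi/H$, which explains why no horizon was found inside it. Classical wormholes, by contrast, are traversable at every length.

\bigskip\noindent
{\bf Mouths and the null energy condition.}
We now examine the homogeneous approximation for $K=-\chi^2\le0$, assuming
\begin{equation}
\chi\le\min\Big\{m,\frac1{2a}\Big\}\,.
\label{chi}
\end{equation}
This holds for the anti-de Sitter throats of Result~2 at small $\beta$. Consider any static, asymptotically flat wormhole with spherical and reflection symmetry that contains the segment~(\ref{static}), with the field in the ground state of the {\it whole} wormhole. Let $\Delta T_\mu^{\;\nu}$ be the difference between its renormalized energy-momentum tensor and that of the infinite throat. Inside the segment, the residual of the semiclassical equations is exactly $8\pi G\,\Delta T_\mu^{\;\nu}$. The Appendix proves:

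\begin{quote}
{\bf Result 4.} {\it At proper distance $\delta\ge a$ from the nearer mouth,
\begin{equation}
|\Delta T_\mu^{\;\nu}|\le C(ma)\,\frac\hbar{a^4}\,{\rm e}^{-(2m-\chi)\delta}\,,
\label{mouthbound}
\end{equation}
where the constant depends neither on $d$ nor on the shape of the mouths. If the segment is joined directly to two flat spaces, as in Ref.~\cite{MP}, then
\begin{equation}
\langle T_z^{\;z}-T_t^{\;t}\rangle_{\rm ren}<0
\label{nec}
\end{equation}
at every interior point of the throat, for every $m>0$ and $d>0$.}
\end{quote}

The fluid and the invariant vacuum both saturate the radial null energy condition, so Eq.~(\ref{nec}) is a net violation. The radial null component of the Einstein equations is $r''-N'r'/N=-4\pi Gr\,(T_z^{\;z}-T_t^{\;t})$. A finite throat of this kind therefore cannot be exactly homogeneous in its ground state. The residual has the sign that makes the throat flare out, and is exponentially small away from the mouths.

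\section{Discussion and outlook}

We have classified the weakly curved self-consistent throats of the topological wormhole, for all scalar masses and all values of the curvature-squared coupling. If the tension of the fluid may be adjusted, the first-order geometries of Ref.~\cite{MP} extend uniquely to exact solutions. If it is kept at its classical value, the picture changes:

\begin{quote}
{\it For the counterterms that give a de Sitter throat at first order, the only weakly curved self-consistent throat with the classical tension is anti-de Sitter, and its radius is fixed by the Compton wavelength of the field.}
\end{quote}

Three limitations should be kept in mind. First, the classification concerns homogeneous throats in invariant states. Result~4 bounds the error made in a finite wormhole with $K\le0$, but we have not constructed an exact solution that includes the mouths. Second, our statements on stability concern the sign of $K$, which is the criterion of Ref.~\cite{MP}, and the first-order restoring force. They do not establish stability against general perturbations, which would require the nonlocal response of the field and a dynamical model of the shells. Third, we have included a single scalar. Other light fields contribute at the same order, and would change Eq.~(\ref{astar}) and possibly the number of solutions. Equation~(\ref{turning}) uses only the relations~(\ref{legendre}) and the bounds~(\ref{bound}), so it is a natural starting point for that extension.

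\section*{Appendix}

\noindent
{\bf Smoothness of the heat kernel.}
Let $F(\zeta)=\sqrt\zeta/\sin\sqrt\zeta$, and let $\Gamma$ be the ray from $0$ to ${\rm e}^{i\pi/8}\infty$. For all real $u$ we have (cf.\ Ref.~\cite{Mulholland})
\begin{equation}
k(u)=\frac{2{\rm e}^{u/4}}{\sqrt\pi}\,{\rm Re}\int_\Gamma\dd w\,{\rm e}^{-w^2}F(uw^2)\,.
\label{contour}
\end{equation}
For $u<0$, rotating $\Gamma$ onto the real axis gives Eq.~(\ref{kminus}). For $u>0$, the integrand is even and real on the real axis, so twice the real part is the integral along a line above that axis. There we insert $1/\sin v=-2i\sum_{\ell\ge0}{\rm e}^{i(2\ell+1)v}$, and the Gaussian integrals give Eq.~(\ref{kplus}).

The function $F$ and its derivatives are bounded on the line ${\rm e}^{i\pi/4}\mathbb{R}$. Hence $k$ is smooth, expansion of $F$ gives Eq.~(\ref{taylor}), and $k$ and its derivatives decay exponentially as $u\to-\infty$. By Eq.~(\ref{kplus}), $k(u)-u$ and its derivatives decay exponentially as $u\to+\infty$. Thus $k'$, $k''$ and $j$ are bounded.

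\bigskip\noindent
{\bf The sign change of $h$.}
We treat four ranges of $x$.

{\it (i) $0<x\le1$.} We have ${\rm e}^{-x/4}k(x)=\sum_{\ell\ge0}\psi(\ell+\frac12)$ with $\psi(v)=2xv\,{\rm e}^{-xv^2}$. The midpoint Euler--Maclaurin formula gives
\begin{equation}
{\rm e}^{-x/4}k(x)=1+\frac x{12}+\frac{7x^2}{480}+\frac{31x^3}{8064}+\frac{127x^4}{92160}+\mathcal{E}\,,\qquad
|\mathcal{E}|\le\frac{|B_8|}{8!}\int_0^\infty|\psi^{(8)}|\,\dd v\,,
\end{equation}
where $|B_8|=1/30$. In terms of the Hermite polynomial $H_9$, the Cauchy--Schwarz inequality yields
\begin{equation}
\int_0^\infty|\psi^{(8)}|\,\dd v=x^4\int_0^\infty|H_9(v)|\,{\rm e}^{-v^2}\dd v\le x^4\,\frac{\sqrt\pi}2\sqrt{2^9\,9!}<12080\,x^4\,.
\end{equation}
Hence $|\mathcal{E}|<x^4/100$, and for $x\le1$,
\begin{equation}
{\rm e}^{-x/4}k(x)>1+\frac x{12}+\frac{7x^2}{480}-\frac{x^3}{200}\,.
\end{equation}
We multiply by ${\rm e}^{x/4}$ and drop positive terms of order $x^4$ and higher. This gives
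\begin{equation}
h(x)>\Big(\frac{17}{1920}-\frac{{\rm e}^{1/4}}{200}\Big)x^3>0\,.
\end{equation}

{\it (ii) $1\le x\le1.9$.} Keeping $\ell=0,1$ in Eq.~(\ref{kplus}), we have
\begin{equation}
h(x)>h_0(x)\equiv3x\,{\rm e}^{-2x}-\frac{x^2-10x+15}{15}\,.
\end{equation}
Here $h_0(1)=3{\rm e}^{-2}-\frac25>0$. Since $(2x-1){\rm e}^{-2x}$ decreases for $x\ge1$, we also have $h_0'\ge-3{\rm e}^{-2}+\frac{6.2}{15}>0$. Thus $h>0$.

{\it (iii) $1.9\le x\le8$.} Here $x^2-10x+15<0$, so again $h>h_0>0$.

{\it (iv) $x\ge8$.} All terms with $\ell\ge1$ in Eq.~(\ref{kplus}) decrease, so $k'<1$ and $h'<\frac23-\frac{2x}{15}<0$. As $h\to-\infty$, it has exactly one zero.

This proves the claim. It also shows that $k(x)>1$ for $x>0$, because $h>0$ on $(0,8]$ and $k(x)>x$ everywhere.

\bigskip\noindent
{\bf Closed form of $R$.}
Let $\zeta_y(s)=\sum_{\ell\ge0}(2\ell+1)[\ell(\ell+1)+y]^{-s}$. For ${\rm Re}\,s>1$,
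\[
\int_0^\infty\dd x\,x^{s-2}{\rm e}^{-yx}h=\Gamma(s)\zeta_y(s)-\Gamma(s-1)y^{1-s}-\frac{\Gamma(s)}{3y^s}-\frac{\Gamma(s+1)}{15y^{s+1}}\,.
\]
Continuation to $s=-1$, where the poles cancel, gives
\begin{equation}
R(y)=\zeta_y'(-1)+\frac{y^2}4-\frac1{15}-\Big(\frac{y^2}2-\frac y3+\frac1{15}\Big)\ln y\,.
\end{equation}
Separating the term $\ell=0$ and expanding the rest, which converges for $y<2$, we obtain
\begin{equation}
R(y)=-\Big(\frac1{15}+\frac{2y}3+\frac{y^2}2\Big)\ln y+r_0+r_1y+r_2y^2+\frac{y^3}6+\cO(y^4)\,.
\label{series}
\end{equation}
In terms of the Riemann zeta function and Euler's constant, the coefficients are
\begin{align*}
r_0&=4\zeta'(-3)+2\zeta'(-1)-\tfrac1{40}\approx-0.33433\,,\\
r_1&=4\zeta'(-1)+\tfrac16\approx-0.49502\,,\\
r_2&=\tfrac54-\gamma_E\approx0.67278\,.
\end{align*}
From this series, $R=0$ at $y\approx0.0097$, where $P\approx0.047$, and $P=0$ at $y\approx0.022$. The minima of $R$ and $P$ are at $y\approx0.09$ and $y\approx0.2$.

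\bigskip\noindent
{\bf Green function of a finite throat.}
Put $\xi=\int_0^z\dd z/N$, and let $\xi=\pm X$ at the mouths. Define $N_0=N(d/2)$ and $m_\ell^2=m^2+\ell(\ell+1)/a^2$. In the throat, the Euclidean ground-state propagator is
\begin{equation}
G_E=\frac\hbar{4\pi a^2}\sum_\ell(2\ell+1)P_\ell(\cos\Theta)\int\frac{\dd\omega}{2\pi}\,{\rm e}^{i\omega(\tau-\tau')}g(\xi,\xi')\,,
\end{equation}
where $\Theta$ is the angular separation, $P_\ell$ is a Legendre polynomial, and
\begin{equation}
(-\partial_\xi^2+W^2)\,g=\delta(\xi-\xi')\,,\qquad W^2=\omega^2+m_\ell^2N^2\,.
\end{equation}
The exterior enters only through the conditions $\partial_\xi g=\mp\Lambda g$ at $\xi=\pm X$. The number $\Lambda(\omega,\ell)$ is the positive quadratic form of the exterior operator, evaluated on the decaying solution with unit boundary value. Hence $\Lambda\ge0$. We write $\Lambda_0$ for its value when the throat continues indefinitely.

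Let $u_\pm$ be the even and odd homogeneous solutions with $u_\pm(X)=1$, and let $\lambda_\pm=\partial_\xi u_\pm(X)>0$. The difference of the two Green functions solves the homogeneous equation in both arguments and is reflection symmetric. Evaluating it at $\xi'=X$ fixes it to be
\begin{equation}
\Delta g=-\sum_\pm c_\pm u_\pm(\xi)u_\pm(\xi')\,,\qquad
c_\pm=\frac12\Big[\frac1{\lambda_\pm+\Lambda_0}-\frac1{\lambda_\pm+\Lambda}\Big]\,.
\label{Deltag}
\end{equation}
The renormalization subtractions are local and cancel in the difference. Thus $\Delta T_\mu^{\;\nu}$ is the point-split energy-momentum operator acting on $\Delta G_E$.

\bigskip\noindent
{\bf Proof of Eq.~(\ref{mouthbound}).}
Set $\nu^2=m_\ell^2+\omega^2/N_0^2$ and $\bar\nu=\nu-\chi/2$. By Eq.~(\ref{chi}), $\bar\nu\ge\nu/2$. For $0<z\le d/2$, the function $v=\partial_zu_\pm/u_\pm\ge0$ obeys
\begin{equation}
\partial_zv=m_\ell^2+\frac{\omega^2}{N^2}-\frac{\partial_zN}Nv-v^2\ge\nu^2-\chi v-v^2\,.
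\end{equation}
Since $\bar\nu^2+\chi\bar\nu\le\nu^2$, the function $\bar\nu\tanh(\bar\nu z)$ is a subsolution, and so $v\ge\bar\nu\tanh(\bar\nu z)$. It follows that
\begin{equation}
|u_\pm|\le2{\rm e}^{-\bar\nu\delta}\,,\qquad
|c_\pm|\le\frac1{2\lambda_\pm}\le\frac{\coth(\bar\nu d/2)}{2N_0\bar\nu}\,.
\end{equation}
These bounds do not involve $\Lambda$. If a point with $\delta\ge a$ exists then $d\ge2a$, so the hyperbolic cotangent is at most $\coth(ma/2)$.

For two points at distances $\delta,\delta'\ge a/2$ from the mouths, we change the integration variable to $\omega/N_0$ and use $|P_\ell|\le1$. The sum and integral converge, and give
\begin{equation}
|\Delta G_E|\le C(ma)\,\frac\hbar{a^2}\,{\rm e}^{-(m-\chi/2)(\delta+\delta')}\,.
\end{equation}
In each argument, $\Delta G_E$ solves $(\nabla^2-m^2)\Delta G_E=0$ on a space whose sectional curvatures are bounded by $a^{-2}$ in modulus. The interior gradient estimate~\cite{GT} on balls of radius $a/2$ bounds each derivative by a further factor $C(ma)/a$. Applying it in both arguments proves Eq.~(\ref{mouthbound}).

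\bigskip\noindent
{\bf Proof of Eq.~(\ref{nec}).}
We use an elementary comparison. Suppose that $\psi''=V\psi$ with $V$ positive and nondecreasing, and that $\psi$ is the positive decaying solution, with $\psi'^2-V\psi^2\to0$ at the right endpoint. Then $(\psi'^2-V\psi^2)'=-V'\psi^2\le0$, and so
\begin{equation}
-\psi'/\psi\ge\sqrt V\,.
\label{compare}
\end{equation}

In a flat exterior, the decaying solution is $r^{-1/2}K_{\ell+1/2}(Qr)$, with $K_{\ell+1/2}$ the Macdonald function and $Q^2=m^2+\omega^2/N_0^2$. The field and its normal derivative are continuous at the shell. Applying Eq.~(\ref{compare}) to $K_{\ell+1/2}$ in the variable $\ln r$ gives
\begin{equation}
\frac\Lambda{N_0}\ge\frac1{2a}+\sqrt{Q^2+\frac{(\ell+\frac12)^2}{a^2}}>\nu+\frac1{2a}\,.
\end{equation}
In the continued throat, $p=-\partial_z\psi/\psi>0$ obeys $\partial_zp\ge p^2-\chi p-\nu^2$ for $z\ge d/2$. If $p$ exceeded $\nu+\chi$, it would diverge at finite $z$, which contradicts $\psi>0$. Hence $\Lambda_0/N_0\le\nu+\chi$. With Eq.~(\ref{chi}) we obtain $\Lambda>\Lambda_0$, and therefore $c_\pm>0$.

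The invariant vacuum has $T_z^{\;z}=T_t^{\;t}$, so Eq.~(\ref{Deltag}) gives
\begin{equation}
\langle T_z^{\;z}-T_t^{\;t}\rangle_{\rm ren}=-\frac\hbar{4\pi a^2N^2}\sum_\ell(2\ell+1)\int\frac{\dd\omega}{2\pi}\,E(\xi)\,,
\end{equation}
where
\begin{equation}
E=\sum_\pm c_\pm\big[(\partial_\xi u_\pm)^2-\omega^2u_\pm^2\big]\,.
\end{equation}
The sum and integral converge exponentially at interior points. The function $E$ is even, and for $\xi\ge0$,
\begin{equation}
\partial_\xi E=2m_\ell^2N^2\sum_\pm c_\pm u_\pm\partial_\xi u_\pm\ge0\,.
\end{equation}
It therefore suffices to show that $E(0)>0$.

Let $\mu$ and $\mu_0$ be the values of $-\partial_\xi\psi/\psi$ at $\xi=0$ for the solutions that obey the right-hand boundary condition with $\Lambda$ and $\Lambda_0$. Solutions of a Riccati equation do not cross, so $\mu>\mu_0$. Equation~(\ref{compare}) gives $\mu_0\ge W(0)>|\omega|$. By reflection symmetry, $g=1/(2\mu)$ and $\partial_\xi\partial_{\xi'}g=-\mu/2$ in the limit $\xi,\xi'\to0$, and likewise with $\mu_0$. Thus
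\begin{equation}
E(0)=\frac{\mu-\mu_0}2\Big(1-\frac{\omega^2}{\mu\mu_0}\Big)>0\,.
\end{equation}
Every mode contributes negatively to the null energy, which proves Eq.~(\ref{nec}).

\end{document}
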